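\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\slC}{\mathrm{SL}_2(\mathbb{C})}
\newcommand{\psl}{\mathrm{PSL}_2(\mathbb{C})}
\newcommand{\so}{\mathrm{SO}_3}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\tr}{Tr}

\title[Types of compatible pants decompositions]{Types and frequencies of compatible pants decompositions for surface group representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each irreducible representation of a closed surface group into $\slC$, $\psl$ or $\so$, we determine exactly which trivalent graphs are dual to a compatible pants decomposition. In $\slC$ they are the $3$-edge-colourable graphs if the image is the quaternion group, the graphs with a perfect matching if the image is any other group of dihedral type, and all graphs otherwise. We also compute the asymptotic proportion of compatible decompositions among those of a given type. This extends a theorem of Detcherry, Le Fils and Santharoubane from the sausage type to all types.
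\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma$ be a closed connected oriented surface of genus $g\geq 2$ and let $\rho\colon\pi_1(\Sigma)\to\psl$ be a representation. We call $\rho$ irreducible if its image fixes no point of $\C\mathrm{P}^1$. Representations into $\slC$ are studied through their projections to $\psl$. The following notion comes from \cite{DLS}.

\begin{definition}
A pants decomposition $\cP$ is \emph{compatible} with $\rho$ if $\tr^2\rho(c)\neq 4$ for each curve $c$ of $\cP$, and $\rho$ is irreducible on each pair of pants of $\cP$.
\end{definition}

The \emph{type} of $\cP$ is its dual graph $\Gamma$, a connected trivalent graph with $2g-2$ vertices in which loops and multiple edges are allowed. Types classify pants decompositions up to the mapping class group $\Mod(\Sigma)$. Detcherry, Le Fils and Santharoubane \cite{DLS} proved that every irreducible representation into $\slC$ or $\so$ has a compatible decomposition. They also showed that, unless the image is the quaternion group $Q_8$, one can choose it of \emph{sausage type}: a chain of alternately single and double edges with a loop at each end. Our purpose is to settle the question for all types.

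A \emph{perfect matching} of $\Gamma$ is a set of edges containing exactly one half-edge at each vertex. A \emph{Tait colouring} is a colouring of the edges by $\{1,2,3\}$ such that the three half-edges at each vertex have distinct colours. We write $m(\Gamma)$ and $t(\Gamma)$ for the numbers of perfect matchings and of Tait colourings. An irreducible subgroup of $\psl$ is Zariski dense, or is one of $A_4$, $S_4$, $A_5$, or is \emph{dihedral}, meaning that it preserves a pair of points of $\C\mathrm{P}^1$. The finite dihedral ones are the groups $D_n$ of order $2n$, $n\geq2$. The Klein group $D_2$ is the projection of $Q_8$.

\begin{theorem}\label{thm:types}
Let $\rho\colon\pi_1(\Sigma)\to\psl$ be irreducible with image $G$, and let $\Gamma$ be a type.
\begin{enumerate}
\item If $G\simeq D_2$, then $\rho$ has a compatible decomposition of type $\Gamma$ if and only if $\Gamma$ has a Tait colouring.
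\item If $G$ is any other dihedral group, finite or infinite, then $\rho$ has a compatible decomposition of type $\Gamma$ if and only if $\Gamma$ has a perfect matching.
\item If $G$ is not dihedral, then $\rho$ has a compatible decomposition of type $\Gamma$.
\end{enumerate}
\end{theorem}

The sausage graph has a perfect matching and no Tait colouring, which explains the exception found in \cite{DLS}. For each $g\geq3$ some types have no perfect matching, for instance those in which a vertex is adjacent to two vertices carrying loops. By Petersen's theorem, a type without separating curves occurs for every irreducible $\slC$ representation whose image is not $Q_8$. For $Q_8$ this fails in genus $6$ with the Petersen graph, and its validity for planar types in all genera is Tait's form of the four colour theorem.

We also determine how frequent the compatible decompositions are. Fix a hyperbolic metric on $\Sigma$, let $\ell$ denote total geodesic length, and set
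\[
\delta(\rho,\Gamma)=\lim_{L\to\infty}\frac{\#\{\cP\text{ of type }\Gamma\text{ compatible with }\rho,\ \ell(\cP)\leq L\}}{\#\{\cP\text{ of type }\Gamma,\ \ell(\cP)\leq L\}}.
\]
The \emph{sign} of $\rho$ is $+1$ if $\rho$ lifts to $\slC$ and $-1$ otherwise. When $g=2$, the group $\pi_1(\Sigma)$ has index two in the orbifold group
\[
\Pi=\langle q_1,\dots,q_6\mid q_i^2=q_1\cdots q_6=1\rangle
\]
of the quotient of $\Sigma$ by the hyperelliptic involution. A Zariski dense representation is a \emph{pentagon representation} if it has an extension to $\Pi$ that kills some $q_i$. These were introduced by Le Fils \cite{LF19} in the non-elementary case. They have sign $-1$.

\begin{theorem}\label{thm:density}
Let $\rho$ be irreducible with image $G$. The limit $\delta(\rho,\Gamma)$ exists, is rational and does not depend on the metric. It is positive as soon as one compatible decomposition of type $\Gamma$ exists. Its value is as follows.
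\begin{enumerate}
\item If $G$ is Zariski dense, then $\delta(\rho,\Gamma)=1$, with one exception: $\delta(\rho,\Gamma)=2/3$ if $\rho$ is a pentagon representation and $\Gamma$ is the sausage type.
\item If $G$ is infinite dihedral, then $\delta(\rho,\Gamma)=2^g\,m(\Gamma)/(4^g-1)$.
\item If $G$ is finite, then $\delta(\rho,\Gamma)$ is the proportion, among the epimorphisms $\pi_1(\Sigma)\to G$ with the sign of $\rho$, of those compatible with a fixed decomposition of type $\Gamma$. For $G\simeq D_2$ it equals
\[
\frac{4^g\,t(\Gamma)}{(4^g-1)(4^g-4)}\ \text{ for the sign }+1,\qquad \frac{t(\Gamma)}{4^g-1}\ \text{ for the sign }-1.
\]
\end{enumerate}
\end{theorem}

Both theorems apply to $\so=\mathrm{PSU}_2\subset\psl$. For this group, however, \cite[Section 3.2]{DLS} takes irreducible to mean non-abelian, which excludes $D_2$. To cover that convention too, we call a compatible decomposition \emph{strongly compatible} if each pair of pants has non-abelian image. Recall that a \emph{flow} on $\Gamma$ with values in an abelian group is a function on half-edges whose sum over each edge and at each vertex is zero.

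\begin{theorem}\label{thm:strong}
Let $\rho$ be irreducible with non-abelian image $G$. The types of the decompositions strongly compatible with $\rho$ are those given by Theorem \ref{thm:types}, except in two cases:
\begin{enumerate}
\item if $G\simeq D_4$, they are the graphs with a Tait colouring;
\item if $G\simeq A_4$, they are the graphs with a $\Z/3$-flow whose support meets every vertex.
\end{enumerate}
\end{theorem}

Under the non-abelian convention, $D_4\subset\so$ is therefore a further exception for the sausage type. (The elements $s$ and $r^2$ used for even $n$ in \cite[Proposition 3.13]{DLS} commute when $n=4$.)

Pants decompositions adapted to a representation go back to Gallo, Kapovich and Marden \cite{GKM}, who used them to build projective structures with given non-elementary holonomy. Besides the sausage type, \cite{DLS} treats the graphs with a loop for non-elementary representations, all graphs for dense subgroups of $\so$, and one more type for finite images. We keep from \cite{DLS} the strategy of passing to the closure of the mapping class group orbit, as well as the use of Le Fils' classification \cite{LF21} of orbits with finite image. We work, however, with Zariski closures. For $\slC$ these have been described by Golsefidy and Tamam \cite{GT}, with exceptions in low genus, and Section \ref{sec:dense} overlaps with their work. We give a direct proof because we need the precise exceptions for the sign $-1$. It relies on the classification of finite orbits \cite{BGMW} and on twist flows, used as in Goldman and Xia \cite{GX}.

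The paper is organized as follows. In Section \ref{sec:infinite} we express $\delta(\rho,\Gamma)$ in terms of the irreducible components of the orbit closure, and we treat Zariski dense and infinite dihedral images. In Section \ref{sec:finite} we treat finite images by gluing representations of pairs of pants.

\section{Reduction to the case of finite image}\label{sec:infinite}

In this section we prove the three theorems for infinite images. We use one fact that will be established, independently, in Proposition \ref{prop:finite}: every pants decomposition is strongly compatible with a representation onto $A_5$ of either sign.

\subsection{Mapping class group orbits and counting}

Let $\mathcal X$ be the $\psl$ character variety of $\Sigma$, with the action $\psi\cdot[\rho]=[\rho\circ\psi_*^{-1}]$. If a pair of pants $P$ has boundary loops $\alpha,\beta,\alpha\beta$ with traces $x,y,z$, computed from lifts of $\rho(\alpha)$ and $\rho(\beta)$, then
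\[
\Delta_P=\tr[\alpha,\beta]-2=x^2+y^2+z^2-xyz-4
\]
is a regular function on $\mathcal X$ which vanishes exactly when $P$ has reducible image. An irreducible image is abelian exactly when $x=y=z=0$.

Fix $\cP$ of type $\Gamma$. The sets $U$ and $U^s$ of characters that are compatible, respectively strongly compatible, with $\cP$ are thus Zariski open. The decomposition $\psi^{-1}\cP$ is compatible with $\rho$ if and only if $\psi\cdot[\rho]\in U$. Hence $\rho$ has a compatible decomposition of type $\Gamma$ if and only if the Zariski closure $Y$ of $\Mod(\Sigma)\cdot[\rho]$ meets $U$, and similarly for $U^s$.

Let $Z$ be an irreducible component of $Y$ containing $[\rho]$. Its finitely many translates cover the orbit, so they are all the components of $Y$. Choose a normal subgroup $M_0\subset\Mod(\Sigma)$ of finite index which preserves each component and acts trivially on $H_1(\Sigma,\Z/2)$. Finitely many translates of the closure of $M_0\cdot[\rho]$ cover $Y$. This closure therefore has dimension $\dim Y$, and it equals $Z$.

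\begin{proposition}\label{prop:count}
The limit $\delta(\rho,\Gamma)$ exists and equals the proportion of the classes $\psi\in\Mod(\Sigma)/M_0$ such that $\psi Z$ meets $U$.
\end{proposition}

This gives the general assertions of Theorem \ref{thm:density}. For the proof, let $\mu$ be the Thurston measure on the space $\ML$ of measured laminations, viewed inside the locally compact space of geodesic currents, and put $h=6g-6$. We use two results.
\begin{itemize}
\item[-] (Mirzakhani \cite{Mir}, Erlandsson--Souto \cite[Theorem 8.1]{ES}.) For every multicurve $\gamma$, simple or not, the measures $L^{-h}\sum_{\gamma'\in\Mod(\Sigma)\gamma}\mathrm{Dirac}(\gamma'/L)$ converge in the weak-$*$ topology to a positive multiple of $\mu$.
\item[-] (Masur \cite{Mas82,Mas85}.) The group $\Mod(\Sigma)$ acts ergodically on $(\ML,\mu)$, and on $\mathcal{PML}\times\mathcal{PML}$ with the induced measure class.
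\end{itemize}

\begin{lemma}\label{lem:ergodic}
Let $\Mod(\Sigma)$ act transitively on a set $D$. Let $(f_d)_{d\in D}$ be non-negative measurable functions on $\ML$, not almost everywhere zero, such that $f_{\theta d}(\theta\lambda)=f_d(\lambda)$ and $\sum_d f_d(\lambda)<\infty$ for all $\theta$, $d$ and almost all $\lambda$. Then $D$ is finite and the $f_d$ agree almost everywhere.
\end{lemma}

\begin{proof}
By ergodicity $\sum_d f_d$ is a positive constant. The set $A(\lambda)$ of those $d$ that maximize $f_d(\lambda)$ is therefore finite and non-empty. The map $A$ is equivariant and takes countably many values, so it is constant on a set $B$ of finite positive measure. For $t$ close to $1$ we have $\mu(B\cap t^{-1}B)>0$. The invariant set $\{\lambda: A(t\lambda)=A(\lambda)\}$ then has full measure. The $t>0$ with this property form a group, so all $t$ have it. By Fubini's theorem $A$ descends to $\mathcal{PML}$.

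The set of pairs with $A(\lambda)=A(\lambda')$ is invariant and has positive measure, hence full measure. Thus $A$ is essentially constant. Its value is a finite non-empty invariant subset of $D$, so it is $D$.
\end{proof}

Fix a filling multicurve $\sigma$. The next proof uses a Noetherian argument familiar from density versions of the dynamical Mordell--Lang problem, see \cite{BGT}.

\begin{lemma}\label{lem:null}
Let $W\subset Y$ be Zariski closed with $\dim W<\dim Y$, and let $K$ be a compact set of currents. Then
\[
\#\{\psi\in\Mod(\Sigma):\ \psi\sigma/L\in K,\ \psi\cdot[\rho]\in W\}=o(L^h).
\]
\end{lemma}

\begin{proof}
Suppose that this number is at least $\varepsilon L_n^h$ for some $\varepsilon>0$ and a sequence $L_n\to\infty$. Fix a non-principal ultrafilter $\omega$. For a closed subset $V\subset Y$, consider the weak-$*$ limit
\[
\nu_V=\lim_\omega\ L_n^{-h}\sum_{\psi\cdot[\rho]\in V}\mathrm{Dirac}(\psi\sigma/L_n).
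\]
The stabilizer of $\sigma$ is finite, so $\nu_V\leq\nu_Y=c\mu$ for a constant $c$. Moreover $\nu_{\theta V}=\theta_*\nu_V$ and $\nu_{V\cup V'}+\nu_{V\cap V'}=\nu_V+\nu_{V'}$, and by assumption $\nu_W\neq0$.

Choose an irreducible $V$ of least dimension with $\nu_V\neq0$. Then $\dim V<\dim Y$. Distinct translates of $V$ meet in smaller dimension, so $\sum_{V'}\nu_{V'}\leq c\mu$, where $V'$ runs over these translates. Lemma \ref{lem:ergodic}, applied to the densities $d\nu_{V'}/d\mu$, shows that there are finitely many of them. Their union is closed and invariant. It contains a point of the orbit of $[\rho]$, since $\nu_V\neq0$. So it equals $Y$, which contradicts $\dim V<\dim Y$.
\end{proof}

\begin{lemma}\label{lem:short}
There is a compact set $K$ of currents such that each $\cQ$ of type $\Gamma$ with $\ell(\cQ)\leq L$ can be written $\psi^{-1}\cP$ with $\psi\sigma/L\in K$.
\end{lemma}

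\begin{proof}
Thicken the curves of $\cP$ to annuli. The boundaries of the annuli, one arc across each annulus and three seams in each pair of pants form a graph whose complement consists of discs. Represent $\sigma$ by fixed edge paths in this graph.

Realize $\cQ$ by geodesics, and let $s$ be the systole of $\Sigma$. By the right-angled hexagon formula, the length $d$ of an orthogeodesic seam of $\cQ$ satisfies $\cosh d\leq 2\cosh(L)/\sinh^2(s/2)$. Choose a homeomorphism $\varphi$ taking the annuli to thin collars of $\cQ$ and the seams to these orthogeodesics. After composing with Dehn twists along $\cQ$, the image of each arc across an annulus is homotopic, with fixed endpoints, to a path of length at most $L+1$. As $L\geq s$, we get $\ell(\varphi\sigma)\leq CL$ with $C$ independent of $\cQ$ and $L$. Hence $\psi=\varphi^{-1}$ satisfies $i(\psi\sigma,\sigma)=i(\sigma,\varphi\sigma)\leq C'L$. The set $K=\{\lambda: i(\lambda,\sigma)\leq C'\}$ is compact because $\sigma$ fills.
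\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
The decompositions of type $\Gamma$ fall into finitely many $M_0$-orbits, which $\Mod(\Sigma)$ permutes transitively. Along any sequence $L_n\to\infty$ for which the rescaled counting measures of these orbits converge, the limits add up to a fixed positive multiple of $\mu$. By Lemma \ref{lem:ergodic} they are equal. Since $\{\ell\leq1\}$ is compact with $\mu$-null boundary, all the $M_0$-orbits have the same asymptotic proportion.

Call $\psi$ \emph{good} if $\psi Z$ meets $U$. The stabilizer of $\cP$ preserves $U$, so this property depends only on the $M_0$-orbit of $\psi^{-1}\cP$. The asymptotic proportion of the decompositions $\psi^{-1}\cP$ with $\psi$ good is thus the proportion of good classes in $\Mod(\Sigma)/M_0$.

If $\psi$ is not good, then $\psi^{-1}\cP$ is not compatible with $\rho$. If $\psi$ is good and $\psi^{-1}\cP$ is not compatible, then $\psi\cdot[\rho]$ lies in $W=\bigcup_{\theta\text{ good}}(\theta Z\setminus U)$. This closed set is empty or has dimension less than $\dim Y$. By Lemmas \ref{lem:null} and \ref{lem:short}, only $o(L^h)$ decompositions of length at most $L$ arise in this way.
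\end{proof}

\subsection{Zariski dense case}\label{sec:dense}

Let $\rho$ be Zariski dense, with sign $w$. Remove an open disc from $\Sigma$, and draw the resulting surface $\Sigma^\circ$ as a rectangle with $2g$ bands attached to its top side and a base point on its bottom side. The free group $F=\pi_1(\Sigma^\circ)$ has generators $x_1,y_1,\dots,x_g,y_g$. Each runs through one band from its left foot to its right foot, and the feet appear in the order $x_1,y_1,x_1,y_1,x_2,y_2,x_2,y_2,\dots$. The boundary is $\partial_1\cdots\partial_g$, where $\partial_i=x_iy_i^{-1}x_i^{-1}y_i$.

An \emph{ordered product} is a non-empty product of distinct generators, taken in the order $x_1,y_1,\dots,x_g,y_g$. Ordered products are non-separating simple loops, and their traces generate the ring of the $\slC$ character variety of $F$, see \cite[Section 2]{BGMW}.

Let $X^w$ be the variety of characters of representations $F\to\slC$ sending the boundary to $wI$. It is irreducible: see \cite{RBC} for $w=1$, while $X^{-1}$ is smooth and connected \cite[Section 9]{Hit}. Lift $\rho$ to a point $\tilde\rho$ of $X^w$. As before, there is a subgroup $\tilde M_0\subset\Mod(\Sigma^\circ)$ of finite index, mapping into $M_0$, such that the Zariski closure $\tilde Z$ of $\tilde M_0\cdot\tilde\rho$ is irreducible. The image of $\tilde Z$ in $\mathcal X$ lies in $Z$.

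We say that an element of $F$ is \emph{constant} if its trace is constant on $\tilde Z$, and \emph{varying} otherwise. This depends only on its free homotopy class in $\Sigma$. By avoiding countably many proper subvarieties, we can choose a smooth point $\eta$ of $\tilde Z$ with the following property:
\begin{equation}\label{eq:generic}
\text{a polynomial over $\Q$ in trace functions that vanishes at $\eta$ vanishes on $\tilde Z$.}
\end{equation}
In particular, a varying element has transcendental trace at $\eta$. Reducibility on a subgroup is expressed by the equations $\tr[\alpha,\beta]=2$. So $\eta$, like $\tilde\rho$, is irreducible on every subgroup of finite index.

A \emph{dual pair} $(u,v)$ in $F$ is one that is represented, up to simultaneous conjugation, by two simple loops that meet only at their base point and cross there. If $(u,v)$ is a dual pair, so are $(v,u)$, $(u^{-1},v)$, $(uv^n,v)$ and $(v^nu,v)$. For $T\in\slC$ commuting with $\eta(v)$, the \emph{twist} $\eta_T$ along $v$ is the representation that agrees with $\eta$ on the surface cut along $v$ and sends $u$ to $\eta(u)T$.

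\begin{lemma}\label{lem:twist}
Let $(u,v)$ be a dual pair with $v$ varying. Then all the twists $\eta_T$ along $v$ lie in $\tilde Z$. If $\tr^2\eta_T(u)$ does not depend on $T$, in particular if $u$ is constant, then $\eta(u)$ is antidiagonal in an eigenbasis of $\eta(v)$.
\end{lemma}

\begin{proof}
For some $N\geq1$, the $N$-th power of the Dehn twist along $v$ lies in $\tilde M_0$. So $\eta_T\in\tilde Z$ for $T=\eta(v)^{Nn}$, $n\in\Z$. These elements are Zariski dense in the centralizer $\{\mathrm{diag}(t,t^{-1})\}$ of $\eta(v)$, which proves the first claim. If $a$ and $b$ are the diagonal entries of $\eta(u)$, then $\tr^2\eta_T(u)=(at+bt^{-1})^2$. This is independent of $t$ only when $a=b=0$.
\end{proof}

\begin{lemma}\label{lem:varying}
Some non-separating simple closed curve is varying. If all of them are, then $\tilde Z=X^w$.
\end{lemma}

\begin{proof}
If all ordered products were constant, $\tilde Z$ would be a point and $\tilde\rho$ would have a finite orbit. But on a possibly punctured surface of genus at least two, a semisimple $\slC$ representation with finite mapping class group orbit has finite image \cite[Theorem A]{BGMW}.

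Suppose now that all non-separating simple closed curves are varying. Near the irreducible point $\eta$, the variety $X^w$ is smooth and symplectic. By Goldman \cite{Gol}, the Hamiltonian vector field of the trace of a simple closed curve is tangent to the twists along that curve. By Lemma \ref{lem:twist}, the Hamiltonian vectors at $\eta$ of the traces of ordered products lie in $T_\eta\tilde Z$. They span $T_\eta X^w$, since these traces generate the coordinate ring. As $\eta$ is a smooth point of $\tilde Z$ and $X^w$ is irreducible, $\tilde Z=X^w$.
\end{proof}

In genus two, the $q_i$ correspond to the six Weierstrass points, and non-separating simple closed curves are the preimages of the simple arcs joining two branch points of the quotient sphere. A pentagon representation has trivial centralizer, so its extension to $\Pi$ is unique. Exactly one $q_i$ is killed, because killing two of them leaves a virtually abelian group. We call the corresponding Weierstrass point the \emph{killed point}.

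\begin{lemma}\label{lem:exception}
Suppose that a constant simple closed curve $c$ and a varying one $d$ intersect once. Then $g=2$, $w=-1$, and $\rho$ is a pentagon representation whose killed point lies on $c$ and not on $d$.
\end{lemma}

\begin{proof}
Choose the generators so that $c=x_1$ and $d=y_1$, and conjugate $\eta$ so that $\eta(y_1)$ is diagonal. By Lemma \ref{lem:twist}, $\eta(x_1)$ is antidiagonal. The hyperplane
\[
H=\{M\in M_2(\C):\ \tr(\eta(y_1)M)=0\}
\]
does not contain $I$.

Let $S\subset\Sigma^\circ$ be the subsurface carrying the last $2g-2$ bands, with the base point on its boundary. Let $E\subset\pi_1(S)$ be the set of non-separating simple loops that leave the base point to the left of where they return. It contains the ordered products of $x_2,\dots,y_g$. By the classification of surfaces, $E$ is a single orbit of the mapping class group of $S$ relative to its boundary, and this group fixes $x_1$ and $y_1$. Changing the generators of $\pi_1(S)$, we may therefore assume that a given element of $E$ is whichever generator we like. In particular $(ex_1,y_1)$ and $(x_1,y_1e)$ are dual pairs for all $e\in E$, as one sees for $e=x_2$.

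\smallskip\noindent\emph{Step 1: for $e\in E$, the matrix $\eta(e)$ is diagonal or lies in $H$.}
If $x_1y_1e$ is constant, apply Lemma \ref{lem:twist} to $(ex_1y_1,y_1)$. Then $\eta(ex_1y_1)$ is antidiagonal, so $\eta(e)$ is diagonal. If $x_1y_1e$ is varying, apply the lemma to $(x_1^{-1},x_1y_1e)$. Then the product $y_1e$ has trace zero at $\eta$.

\smallskip\noindent\emph{Step 2: $\eta(e)\neq\pm I$ for $e\in E$.}
Suppose that $\eta(y_2)=\pm I$. Then $y_2$ is constant by \eqref{eq:generic}, and its image is not antidiagonal in any basis. The curves $x_2$, $x_1x_2$ and $y_1x_2$ each cross $y_2$ once, so they are constant by Lemma \ref{lem:twist}. The same lemma for $(x_2x_1,y_1)$ shows that $\eta(x_2)$ is diagonal. By \eqref{eq:generic}, $\tr[y_1,x_2]=2$ on $\tilde Z$. This is a monic quadratic equation for $\tr y_1$ whose coefficients depend only on the constants $\tr x_2$ and $\tr y_1x_2$. So $y_1$ is constant, a contradiction.

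\smallskip\noindent\emph{Step 3: $\eta(E)\subset H$.}
Suppose that $\eta(y_g)\notin H$. By the previous steps it is diagonal and not central. Let $f=zx_g$, where $z=1$ or $z\in\{x_i,y_i\}$ with $2\leq i<g$. The loops $f^{\pm1}y_g$ belong to $E$, being images of $y_g$ under Dehn twists along $f$. If $\eta(f)$ is not diagonal, Step 1 puts both matrices $\eta(f^{\pm1}y_g)$ in $H$. Their sum is $\tr\eta(f)\cdot\eta(y_g)$, so $\tr\eta(f)=0$. The same argument applies with $fy_g$ in place of $f$ and gives $\tr\eta(fy_g)=0$. Hence $\eta(f)$ is antidiagonal.

Thus each $\eta(zx_g)$ is diagonal or antidiagonal, and the same then holds for the images of all generators of $F$. This is impossible, since $\eta$ is irreducible on subgroups of index at most two.

\smallskip\noindent\emph{Step 4: $g=2$.}
Put $u=\eta(x_2)$ and $v=\eta(y_2)$. If they commute, then since $v$ is not central, $u$ and $uv$ span the same plane as $I$ and $v$. This contradicts $u,uv\in H$. So the algebra spanned by $I,u,v,uv$ has dimension at least three, and it contains the upper triangular matrices in some basis. Its orthogonal for the trace form consists of nilpotent matrices. If $g\geq3$, Step 3 applied to $x_3$, $x_2x_3$, $y_2x_3$ and $x_2y_2x_3$ puts the invertible matrix $\eta(x_3y_1)$ in this orthogonal. Hence $g=2$.

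\smallskip\noindent\emph{Step 5: conclusion.}
The elements $x_1$, $x_1^{-1}y_1$, $y_1x_2$, $y_1y_2$ and $y_1x_2y_2$ have trace zero at $\eta$, hence at $\tilde\rho$. Let $Q_1,\dots,Q_6$ be the images under $\tilde\rho$ of
\[
1,\quad x_1,\quad x_1^{-1}y_1,\quad (y_2y_1)^{-1},\quad y_2y_1x_2,\quad (y_1x_2)^{-1}.
\]
Then $Q_1\cdots Q_6=I$, and $Q_i^2=-I$ for $i\geq2$. The inclusion $\pi_1(\Sigma)\subset\Pi$ is given by $x_1=q_1q_2$, $y_1=q_2q_3$, $x_2=q_4q_5$, $y_2=q_5q_6$. So $q_i\mapsto\pm Q_i$ extends $\rho$ and kills $q_1$, whose Weierstrass point lies on $x_1$ and not on $y_1$. Finally $\tilde\rho(\partial_1)=(Q_2Q_3)^2$ and $\tilde\rho(\partial_2)=-(Q_4Q_5Q_6)^2$, whence $w=-1$.
\end{proof}

\begin{proposition}\label{prop:dense}
If $\rho$ is Zariski dense and is not a pentagon representation, then it has strongly compatible decompositions of every type $\Gamma$, and $\delta(\rho,\Gamma)=1$.
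\end{proposition}

\begin{proof}
Any two non-separating simple closed curves are joined by a chain of such curves in which consecutive ones intersect once \cite[Chapter 4]{FM}. By Lemmas \ref{lem:varying} and \ref{lem:exception}, they are all varying and $\tilde Z=X^w$. So $Z$ consists of all characters of sign $w$. It is invariant under $\Mod(\Sigma)$, and it meets $U^s$ by the case $A_5$ of Proposition \ref{prop:finite}. We conclude with Proposition \ref{prop:count}.
\end{proof}

\subsection{Pentagon case}

In genus two there are two types, the sausage and the theta graph.

\begin{proposition}\label{prop:pentagon}
A pentagon representation has strongly compatible decompositions of both types. We have $\delta=1$ for the theta type and $\delta=2/3$ for the sausage type.
\end{proposition}

\begin{proof}
Let $p$ be the killed point. The group $M_0$ fixes the Weierstrass points, so every non-separating curve through $p$ has trace zero on $\tilde Z$.

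We claim that the other non-separating curves are all varying. One of them is, by Lemma \ref{lem:varying}. By Lemma \ref{lem:exception}, the property passes from such a curve to any curve that avoids $p$ and intersects it once. It remains to see that the curves avoiding $p$ are connected under this relation. They correspond to the arcs between five marked points of a disc, on which the braid group $B_5$ acts transitively. The four standard arcs form a chain, and each standard generator fixes one of them. Connectedness follows, and with it the claim.

Suppose that $\cP$ has theta type. One of its curves, $c$, passes through $p$, and the other two, $d$ and $e$, are varying. On $\tilde Z$, both pairs of pants have $\Delta_P=\tr^2d+\tr^2e-4$. In the quotient sphere, join the endpoint of $c$ other than $p$ to an endpoint of $e$ by an arc that otherwise avoids $c$, $d$ and $e$. This gives a varying curve which misses $d$ and crosses $e$ once. By Lemma \ref{lem:twist}, twisting along it changes $\tr^2e$, while $\tr^2d$ is preserved. So $\Delta_P$ is not identically zero. Since $\tilde Z$ is irreducible, $Z$ meets $U^s$. The same holds for each $\psi Z$, and $\delta=1$.

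Suppose that $\cP$ has sausage type. We choose generators such that its separating curve is $\partial_1$, the point $p$ lies on $x_1$ and not on $y_1$, and the other curves of $\cP$ are $x_2$ and one of $x_1,y_1$. Lemma \ref{lem:twist} gives $\eta(\partial_1)=\eta(y_1)^2$. So $k=\tr\partial_1$ equals $\tr^2y_1-2$ on $\tilde Z$, and it is not constant. Let $P$ be obtained by cutting the $i$-th handle along a curve of trace $x$, and put $k_i=\tr\partial_i=\pm k$. Then
\[
\Delta_P=(k_i-2)(k_i+2-x^2).
\]
In the second handle, twisting along $y_2$ preserves $k$ and changes $\tr^2x_2$, so $\Delta_P$ is not identically zero on $\tilde Z$. In the first handle, $\Delta_P=k^2-4$ if we cut along $x_1$, and $\Delta_P=0$ if we cut along $y_1$. The image of $\tilde Z$ is dense in $Z$, as it contains the orbit of $[\rho]$ under a subgroup of finite index.

Thus $Z$ meets $U^s$ if $p$ lies on a curve of $\cP$, and $Z$ misses $U$ otherwise. The curves of $\cP$ contain four of the six Weierstrass points, and $\Mod(\Sigma)$ permutes the six transitively. Proposition \ref{prop:count} gives $\delta=2/3$.
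\end{proof}

\subsection{Dihedral case}\label{sec:dihedral}

Let $\rho$ be irreducible and dihedral. After conjugation, its image consists of \emph{rotations} $z\mapsto az$ and \emph{flips} $z\mapsto a/z$. Let $\epsilon\in H^1(\Sigma,\Z/2)$ be the non-zero class that takes the value $1$ on flips. A subgroup of the image is irreducible if and only if it contains a flip and a non-trivial rotation. So $\cP$ is compatible if and only if each pair of pants has two boundary curves sent to flips and the third sent to a non-trivial rotation. In that case the curves with $\epsilon=0$ form a perfect matching. This proves the necessity in Theorem \ref{thm:types}(2), for finite as well as infinite images.

The curves of $\cP$ span a subspace of dimension $g$ of $H_1(\Sigma,\Z/2)$, and the relations between them are generated by those given by the pairs of pants. Hence a class in $H^1(\Sigma,\Z/2)$ restricts to a $\Z/2$-flow on $\Gamma$, and each flow comes from exactly $2^g$ classes.

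\begin{proposition}\label{prop:dihedral}
If the image of $\rho$ is infinite, then $\delta(\rho,\Gamma)=2^gm(\Gamma)/(4^g-1)$. If moreover $m(\Gamma)>0$, then $\rho$ has a strongly compatible decomposition of type $\Gamma$.
\end{proposition}

\begin{proof}
The group $M_0$ fixes $\epsilon$. If the curves of $\cP$ with $\epsilon=0$ do not form a perfect matching, then $Z$ misses $U$. We show that if they do, then $Z$ meets $U^s$. This is enough by Proposition \ref{prop:count}, because $\Mod(\Sigma)$ acts transitively on the $4^g-1$ non-zero classes and $2^gm(\Gamma)$ of them give a perfect matching.

On $Z$, the curves outside the matching have trace zero, and $\Delta_P=\tr^2c-4$, where $c$ is the curve of the matching that bounds $P$. As $Z$ is irreducible, it suffices to show that $\tr^2c$ is not constant on $Z$ for each such $c$.

Let $\Sigma'\to\Sigma$ be the double cover defined by $\epsilon$, with deck involution $\tau$. The representation $\rho$ restricts to a homomorphism $u\colon H_1(\Sigma',\Z)\to\C^*$ with infinite image, such that $u\circ\tau=u^{-1}$. Let $c'$ be a lift of $c$. Each component of $\Sigma\setminus c$ has connected preimage. If $c$ is non-separating, $c'$ and $\tau c'$ are therefore independent in homology. If $c$ separates, then $\tau c'=-c'\neq0$ in homology. In both cases $c'-\tau c'\neq0$.

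Choose a subsurface $S\subset\Sigma$ of genus $g-1$, with one boundary component, on which $\epsilon$ vanishes, and let $S'$ be one of its two lifts. The $(-1)$-eigenspace of $\tau$ in $H_1(\Sigma',\Q)$ is symplectic of dimension $2g-2$. So it is spanned by the classes $d'-\tau d'$ with $d'\in H_1(S',\Z)$. Since $u^2=1$ on invariant classes, it follows that the two homomorphisms
\[
d'\mapsto\langle c',d'-\tau d'\rangle\in\Z,\qquad d'\mapsto u(d')\in\C^*/\text{torsion}
\]
are non-trivial on $H_1(S',\Z)$. Their targets are torsion free, so some primitive class avoids both kernels. Represent it by the lift $d'$ of a simple closed curve $d\subset S$.

The Dehn twist along $d$ lifts to the product of the twists along $d'$ and $\tau d'$. Its $n$-th power therefore multiplies $u(c')$ by $u(d')^{\pm n\langle c',d'-\tau d'\rangle}$. Hence $\tr^2c$ takes infinitely many values on $M_0\cdot[\rho]$.
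\end{proof}

\section{Representations onto finite subgroups of $\so$}\label{sec:finite}

The following proposition provides the existence statements that remain.

\begin{proposition}\label{prop:finite}
Let $\cP$ have type $\Gamma$ and let $G\subset\so$ be finite and irreducible. Let $w=\pm1$, with $w=1$ if $G\simeq D_n$ and $n$ is odd. There is an epimorphism $\pi_1(\Sigma)\to G$ of sign $w$ compatible with $\cP$ in each of the following cases:
\begin{enumerate}
\item $G\simeq D_2$ and $\Gamma$ has a Tait colouring;
\item $G\simeq D_n$ with $n\geq3$, and $\Gamma$ has a perfect matching;
\item $G\simeq A_4$, $S_4$ or $A_5$.
\end{enumerate}
In cases \textup{(2)} and \textup{(3)} it can be chosen strongly compatible, provided that for $D_4$ and $A_4$ the graph $\Gamma$ satisfies the condition of Theorem \ref{thm:strong}.
\end{proposition}

\subsection{Representations from labelled graphs}

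The construction below plays the role of the cocycles of \cite{DLS}. The way of changing the sign with two commuting involutions is taken from there.

\begin{definition}
A \emph{$G$-labelling} of $\Gamma$ assigns a conjugacy class of $G$ to each half-edge, with inverse classes on the two halves of an edge. It also assigns to each vertex a triple $(g_1,g_2,g_3)$ with $g_1g_2g_3=1$, whose entries lie, in some order, in the classes of the three half-edges. The \emph{vertex group} is $\langle g_1,g_2\rangle$.
\end{definition}

\begin{lemma}\label{lem:glue}
Given a $G$-labelling, there is a representation $\pi_1(\Sigma)\to G$ under which the image of each pair of pants is conjugate in $G$ to its vertex group. If some edge is labelled by the class of an involution contained in a Klein subgroup of $G$, then the representation can be given either sign.
\end{lemma}

\begin{proof}
The braid moves $(a,b)\mapsto(aba^{-1},a)$ permute the classes of a triple without changing its product or the group it generates. So each pair of pants carries a principal $G$-bundle with the required holonomy group and boundary classes. The two bundles over each curve of $\cP$ are isomorphic, and gluing them gives the representation.

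Suppose that a curve $c$ has holonomy $a$, where $\langle a,b\rangle\subset G$ is a Klein group. We may compose the gluing map along $c$ with $b$, and this does not affect the pairs of pants. Lifts of $a$ and $b$ to $\slC$ anticommute. The sign is the product of the commutators of lifts of the images of standard generators. If $c$ is non-separating, take it as a generator. Then the regluing replaces one factor $[\tilde a,\tilde x]$ by $[\tilde a,\tilde x\tilde b]=-[\tilde a,\tilde x]$. If $c$ separates, the product of the commutators on one side is a lift of $a$, and the regluing conjugates it by $\tilde b$. In both cases the sign changes.
\end{proof}

\subsection{Construction of the labellings}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
A finite group has no non-trivial unipotent element, and a pair of pants with a trivial boundary curve has cyclic image. Lemma \ref{lem:glue} therefore gives a compatible representation as soon as all vertex groups are non-cyclic, and a strongly compatible one if they are non-abelian. In each labelling below, surjectivity holds however the bundles are glued. Except for $D_n$ with $n$ odd, some edge also carries an involution lying in a Klein subgroup, so both signs occur.

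In $D_n$, $S_4$ and $A_5$, every element is conjugate to its inverse, so we need only label edges. We write $D_n=\langle r,s\mid r^n=s^2=(sr)^2=1\rangle$.

\smallskip\noindent\emph{The groups $D_n$, $S_4$, $A_5$ when $\Gamma$ has a Tait colouring.}
Take a generating triple with product $1$ and orders $(2,2,n)$, $(2,3,4)$ or $(2,3,5)$. Use it at every vertex, and give the edges of colour $i$ the class of its $i$-th entry. All vertex groups equal $G$.

\smallskip
For these groups we assume from now on that $\Gamma$ has no Tait colouring. Then no cycle passes through all vertices. Indeed, such a cycle would have even length $2g-2$, so we could colour it alternately and give the third colour to the other edges.

\smallskip\noindent\emph{The groups $D_n$, $n\geq3$.}
Fix a perfect matching. If $n$ is odd, all flips are conjugate. Use the triple $(s,sr,r^{-1})$ at every vertex, with the rotation on the matching. All vertex groups equal $D_n$.

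Let $n$ be even. The complement of the matching is a disjoint union of at least two cycles. Use $(s,sr^2,r^{-2})$ at the vertices of one cycle and $(sr,sr^3,r^{-2})$ at all other vertices, again with the rotation on the matching. The vertex groups are isomorphic to $D_{n/2}$, which is non-cyclic, and non-abelian if $n>4$. The image contains $r^2$, a conjugate of $s$ and a conjugate of $sr$, so it is $D_n$.

\smallskip\noindent\emph{The groups $S_4$ and $A_5$.}
Put $k=3$ for $S_4$ and $k=5$ for $A_5$. A face of the spherical tetrahedron, respectively icosahedron, has angles $2\pi/k$. The rotations by $4\pi/k$ about its three vertices, suitably ordered, have product $1$. They lie in one conjugacy class $\kappa$ of $G$, and they generate $A_4\subset S_4$, respectively $A_5$.

Choose a cycle $C$ of $\Gamma$, possibly a loop. Label the edges outside $C$ by $\kappa$, and use the above triple at the vertices outside $C$. There is at least one such vertex. At the vertices of $C$, use a triple $(s,sr,r^{-1})$ generating a subgroup $D_k\subset G$ with $r\in\kappa$, and label the edges of $C$ by the common class of $s$ and $sr$. All vertex groups are non-abelian. The image contains $A_5$ if $k=5$, and it contains $A_4$ and a transposition if $k=3$. So it is $G$.

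\smallskip\noindent\emph{The group $A_4$.}
The quotient map $A_4\to\Z/3$ identifies the three non-trivial conjugacy classes with $\Z/3$, the involutions corresponding to $0$. A $\Z/3$-flow thus labels the half-edges. Let $a\neq b$ be conjugate elements of order three. The triples
\[
(a,b^{-1},ba^{-1}),\qquad (a,b,(ab)^{-1}),\qquad (a^{-1},b^{-1},ba)
\]
generate $A_4$ and realize, up to order, all non-zero values of a flow at a vertex. Where the flow is zero on all three half-edges, use the three involutions, with vertex group $D_2$.

Consequently, a non-zero flow that vanishes on some edge gives compatible epimorphisms of both signs. They are strongly compatible if the support meets every vertex. A flow supported on one cycle proves the compatibility statement for every $\Gamma$.

For the strong statement, it remains to treat a graph with a flow that vanishes on no edge. Its values at each vertex are $(1,1,1)$ or $(-1,-1,-1)$, so $\Gamma$ is bipartite. By K\"onig's theorem $\Gamma$ has a Tait colouring. Orienting the cycles formed by two of the colours gives another flow, which vanishes on the third colour and whose support meets every vertex.
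\end{proof}

\subsection{End of the proofs}

We need the following result of Le Fils, which is also quoted in \cite[Proposition 3.8]{DLS}.

\begin{proposition}[{\cite[Proposition 1.8]{LF21}}]\label{prop:orbits}
Let $g\geq2$ and let $G\subset\so$ be $D_n$ with $n\geq3$, $A_4$, $S_4$ or $A_5$. Two epimorphisms $\pi_1(\Sigma)\to G$ with the same sign define points of the same $\Mod(\Sigma)$-orbit in $\mathcal X$.
\end{proposition}

This also holds for $D_2$. An epimorphism onto $D_2\simeq(\Z/2)^2$ is a pair $(\alpha,\beta)$ of independent classes in $H^1(\Sigma,\Z/2)$, and computing commutators in $Q_8$ shows that its sign is $(-1)^{\alpha\cup\beta}$. The group $\Mod(\Sigma)$ surjects onto $\mathrm{Sp}_{2g}(\Z/2)$, so Witt's theorem gives transitivity for each sign. Note also that for odd $n$, every representation into $D_n$ has sign $+1$, because the commutator subgroup of the preimage of $D_n$ in $\slC$ has odd order.

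\begin{proof}[Proof of Theorems \ref{thm:types} and \ref{thm:strong}]
The conditions are sufficient by Propositions \ref{prop:dense}, \ref{prop:pentagon} and \ref{prop:dihedral} for infinite images. For finite images they are sufficient by Proposition \ref{prop:finite} and the transitivity just discussed. We saw in Section \ref{sec:dihedral} that a perfect matching is necessary for dihedral images.

A representation into $D_2$ is compatible with $\cP$ exactly when the boundary curves of each pair of pants are sent to the three distinct involutions, that is, when it defines a Tait colouring.

The proper subgroups of $D_4$ and $A_4$ are abelian. For these two images, each pair of pants of a strongly compatible decomposition therefore surjects onto $G$. Composing with $D_4\to D_4/\langle r^2\rangle\simeq D_2$ gives a Tait colouring. Composing with $A_4\to\Z/3$ gives a flow whose support meets every vertex.
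\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
By Propositions \ref{prop:count}, \ref{prop:dense}, \ref{prop:pentagon} and \ref{prop:dihedral}, only (3) remains. The orbit of $[\rho]$ is finite, so $Z$ is a point and $\delta(\rho,\Gamma)$ is the proportion of the orbit that lies in $U$. The epimorphisms onto $G$ with the sign of $\rho$ map onto this orbit. The fibres all have the same cardinality, namely the index of the centralizer of $G$ in its normalizer. This proves the first assertion of (3).

For $G\simeq D_2$, the number of independent pairs $(\alpha,\beta)$ with $\alpha\cup\beta=1$ is $(4^g-1)4^g/2$, and the number with $\alpha\cup\beta=0$ is $(4^g-1)(4^g-4)/2$. Each Tait colouring, seen as a $(\Z/2)^2$-flow, comes from $4^g$ pairs, all of them independent. Regluing along a fixed curve, as in Lemma \ref{lem:glue}, is an involution of these $4^g$ pairs which changes the sign. So there are $4^g\,t(\Gamma)/2$ compatible epimorphisms of each sign, and the two formulas follow.
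\end{proof}

\end{document}
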